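\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\tp}{top}

\title{Transitive-Closure Spanners of Posets\\ without Large Standard Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em shortcut} of a directed graph is an edge of its transitive closure. Thorup conjectured that linearly many shortcuts always suffice to make the diameter polylogarithmic. This is false: the diameter may have to remain polynomial, even if Steiner vertices are allowed. We ask which feature of the reachability order causes the failure.

We show that every such counterexample contains a large {\em standard example} $S_t$, the classical witness for large poset dimension. If an $n$-vertex acyclic graph contains no $S_t$, then $n/2$ shortcuts, computable in polynomial time, reduce its diameter to
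$$2^{O\left(\sqrt{\log n\log t}\,+\,\sqrt{\log n}\,(\log\log n)^{3/2}\right)}.$$
This is $n^{o(1)}$ whenever $t=n^{o(1)}$. For $2^{(\log\log n)^3}\le t\le n$ it is optimal up to the constant in the exponent. Neither Steiner vertices nor an embedding of the poset are used.

For posets of dimension $d$ we prove more. Thorup's conjecture holds, as originally stated, for every fixed $d$. For $\log^2 n\le d\le n$, the best diameter that $n$ shortcuts can guarantee is $2^{\Theta(\sqrt{\log n\log d})}$. The earlier construction for this class, due to Berman et al., needs Steiner vertices and gives no saving once $d\ge\log n/\log\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many computations on a directed graph, from parallel search to key derivation in an access hierarchy, take time proportional to its {\em diameter}, the largest finite distance between two vertices. Transitive-closure spanners~\cite{BGJRW} measure what it costs to make this quantity small. An $h$-TC-spanner of $G$ is a graph on the same vertices that has the same reachability relation as $G$ and diameter at most $h$. We count the edges that must be added to $G$ to obtain one.

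\begin{definition}[Shortcut set]
A {\bf shortcut} of a directed graph $G=(V,E)$ is a pair $(u,v)$ of distinct vertices such that $v$ is reachable from $u$. A set $E'$ of shortcuts is an {\bf $h$-shortcut set} if $(V,E\cup E')$ has diameter at most $h$.
\end{definition}

Thorup~\cite{Tho92} conjectured that every graph with $n$ vertices and $m$ edges has a $(\log n)^{O(1)}$-shortcut set of size at most $m$. He proved this for planar graphs~\cite{Tho95}, and the result was extended to minor-free graphs in~\cite{BGJRW}. Hesse~\cite{Hes03} refuted the conjecture with graphs whose diameter stays $n^{\Omega(1)}$ after $m^{1+\Omega(1)}$ shortcuts. For general graphs, the worst-case diameter attainable with $O(n)$ shortcuts is $\tilde O(n^{1/3})$~\cite{KP22} and $\tilde\Omega(n^{1/4})$~\cite{BH23}. Bernstein et al.~\cite{Reviving} proposed to rescue the conjecture by allowing new, {\em Steiner}, vertices. That version has now been refuted too~\cite{TestFunctions}.

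We restrict attention to directed acyclic graphs (DAGs) and identify a DAG with its reachability poset. Little is lost: a strongly connected component can be contracted after adding an in-star and an out-star, at a cost of at most $2n$ shortcuts overall and a constant factor in the diameter.

Planarity and excluded minors restrict the underlying undirected graph. A different line of work, motivated by access control~\cite{ABFF,DFM}, restricts the order itself by bounding its {\em dimension}. Berman, Bhattacharyya, Grigorescu, Raskhodnikova, Woodruff and Yaroslavtsev~\cite{BBGRWY} showed that a $d$-dimensional poset has a Steiner $2$-TC-spanner with $O(n\log^d n)$ edges. They also proved that $n(\log n)^{\Omega(d)}$ edges are needed for each constant diameter. This approach has three limitations. It uses Steiner vertices. It must be given an embedding into a $d$-dimensional grid, which is NP-hard to find~\cite{Yan82}. Finally, its size bound is at least $n^2$ when $d\ge\log n/\log\log n$.

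The first limitation looks unavoidable, since the complete bipartite poset has dimension $2$ and all its ordinary TC-spanners have $n^2/4$ edges. But that poset needs no {\em shortcuts} at all. Our goal is to determine how the number of shortcuts depends on the complexity of the order. We find that, for subpolynomial diameter, all three limitations can be removed. Moreover, dimension can be replaced by a much smaller parameter.

\subsection{Our Results}\label{sec:results}

\paragraph{Posets without large standard examples.}
The {\em standard example} $S_t$ has elements $a_1,\dots,a_t$ and $b_1,\dots,b_t$, and its only relations are $a_i\prec b_j$ for $i\ne j$. It has dimension $t$~\cite{DM41}. A DAG is {\em $S_t$-free} if its poset has no induced copy of $S_t$. A poset of dimension $d$ is therefore $S_{d+1}$-free. The converse fails badly: for fixed $t$, an $S_t$-free poset can have dimension polynomial in $n$~\cite{BHKPTW}. Standard examples relate to dimension much as cliques relate to chromatic number. Our main result says that excluding them is enough.

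\begin{theorem}\label{thm:main}
Let $t\ge3$. Every $S_t$-free DAG on $n$ vertices has an $h$-shortcut set of size at most $n/2$, where
$$\log h=O\Big(\sqrt{\log n\log t}+\sqrt{\log n}\,(\log\log n)^{3/2}\Big).$$
Such a set can be found in deterministic polynomial time, given only the DAG.
\end{theorem}

In particular, linearly many shortcuts give diameter $n^{o(1)}$ in every DAG whose standard examples have size $n^{o(1)}$.

The core of the proof concerns a family of long chains whose endpoints have few elements between them. We show that some two elements lie together on many of the chains, so that a single shortcut helps them all. If no such pair is at hand, we find a small set of the form $\{y: s\preceq y,\ w\not\preceq y\}$ that contains most of one chain. Excluding $S_t$ forces many other chains to stay inside this set as well. We then pass to a subset of it. The poset shrinks by a large factor, while the number of chains per element drops only by a factor $O(t\log^2n)$.

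\paragraph{Shortcuts for $d$-dimensional posets.}
When the dimension is bounded, there is a simpler construction with better parameters.

\begin{theorem}\label{thm:dim}
Let $G$ be an $n$-vertex DAG of dimension at most $d$, where $2\le d\le n$.
\begin{enumerate}
\item[(a)] $G$ has a $2d\lceil\log n\rceil$-shortcut set of size at most $n\lceil\log n\rceil^d$.
\item[(b)] For every integer $B\ge2$, it has a $2dB\lceil\log_Bn\rceil$-shortcut set of size at most $2n^{1+\log d/\log B}$.
\item[(c)] It has an $h$-shortcut set of size at most $n/2$, where $h=\min\big\{O(d\lceil\log n\rceil^{d+2}),\,2^{O(\sqrt{\log n\log d})}\big\}$.
\end{enumerate}
\end{theorem}

A graph without isolated vertices has $m\ge n/2$, so part (c) proves Thorup's conjecture in every fixed dimension. Taking $B=\lceil d^{1/\varepsilon}\rceil$ in part (b) gives $2n^{1+\varepsilon}$ shortcuts and diameter $O(d^{1+1/\varepsilon}\log n)$, which is polynomial in the dimension.

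\paragraph{A matching lower bound.}
The dependence on $d$ and $t$ is the right one, even for sparse graphs.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, and let $d,h$ be integers with $\log^2n\le d\le h\le n^{1/8}$. There is a DAG with $n$ vertices, at most $n$ edges and dimension at most $d$ that needs at least
$$\frac{n^{1+\log d/(48\log h)}}{2h^3}$$
shortcuts to reach diameter less than $h$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $\log^2n\le d\le n$ and $2^{(\log\log n)^3}\le t\le n$. In the worst case over $n$-vertex DAGs:
\begin{enumerate}
\item[(i)] the least diameter attainable with $n$ shortcuts is $2^{\Theta(\sqrt{\log n\log d})}$ for dimension at most $d$, and it is $2^{\Theta(\sqrt{\log n\log t})}$ for $S_t$-free DAGs;
\item[(ii)] for dimension at most $d$ and $d^4\le h\le2^{\sqrt{\log n\log d}/14}$, the number of shortcuts needed for diameter less than $h$ is $n^{1+\Theta(\log d/\log h)}$.
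\end{enumerate}
\end{corollary}

Thus a bound on $d$ or on $t$ guarantees subpolynomial diameter with $n$ shortcuts exactly when that bound is $n^{o(1)}$. Table~\ref{table} places these results next to earlier ones.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Class & Added edges & Diameter & Reference\\
\hline\hline
all DAGs & $O(n)$ & $\tilde O(n^{1/3})$, $\tilde\Omega(n^{1/4})$ & \cite{KP22,BH23}\\
planar, minor-free & $\tilde O(n)$ & $(\log n)^{O(1)}$ & \cite{Tho95,BGJRW}\\
dimension $d$, with Steiner vertices & $O(n\log^dn)$ & $2$ & \cite{BBGRWY}\\
\hline
fixed dimension $d$ & $n/2$ & $O(\log^{d+2}n)$ & Theorem~\ref{thm:dim}\\
dimension $d\ge\log^2n$ & $n$ & $2^{\Theta(\sqrt{\log n\log d})}$ & Corollary~\ref{cor:tight}\\
$S_t$-free, $t=n^{o(1)}$ & $n/2$ & $n^{o(1)}$ & Theorem~\ref{thm:main}\\
$S_t$-free, $t\ge2^{(\log\log n)^3}$ & $n$ & $2^{\Theta(\sqrt{\log n\log t})}$ & Corollary~\ref{cor:tight}\\
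\hline
\end{tabular}
\caption{Earlier bounds (top) and new bounds (bottom). Only the third row uses Steiner vertices.}
\label{table}
\end{table}

\paragraph{Relation to earlier techniques.}
Passing to a hitting set goes back to Ullman and Yannakakis~\cite{UY91}. Classifying pairs as thin or thick by the number of vertices between them is standard in approximation algorithms for directed spanners~\cite{DK11,BBMRY}. Bals et al.~\cite{Greedy} analyze greedy shortcutting with a sum of distances as the potential, as we do. Recursing into differences of reachability sets is familiar from parallel reachability algorithms~\cite{Fin20,JLS19}. The dyadic boxes in Theorem~\ref{thm:dim}(a) are the ones underlying the construction in~\cite{BBGRWY}. The graph in Theorem~\ref{thm:lower} is a variant of Hesse's alternating product~\cite{Hes03,HP21}, arranged so that its dimension is small. The main new ingredient is Lemma~\ref{lem:shrink}.

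\paragraph{What remains open.}
We do not know whether polylogarithmic diameter is attainable for fixed $t$, or whether Theorem~\ref{thm:main} can be implemented in near-linear time. Theorem~\ref{thm:lower} concerns ordinary shortcuts only, and Steiner vertices might do better. Our bounds count added edges, so they do not address the gap left in~\cite{BBGRWY} for the total size of Steiner TC-spanners of constant diameter.

\paragraph{Organization.}
Section~\ref{sec:applications} describes two consequences. Section~\ref{sec:prelim} collects basic tools and proves Theorem~\ref{thm:dim}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight} are proved in Section~\ref{sec:lower}.

\subsection{Applications}\label{sec:applications}

\paragraph{Obstructions to Shortcutting.}
Lower bounds for shortcut sets limit the known approaches to parallel reachability; see~\cite{TestFunctions}. The contrapositive of Theorem~\ref{thm:main} identifies a structure that all hard instances share.

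\begin{corollary}\label{cor:obstruction}
There is a constant $c>0$ such that the following holds for every $\varepsilon>0$ and all sufficiently large $n$. If an $n$-vertex DAG has no $n^\varepsilon$-shortcut set of size at most $n/2$, then its poset contains $S_t$ with $t\ge n^{c\varepsilon^2}$.
\end{corollary}

By Corollary~\ref{cor:tight}, the quadratic dependence on $\varepsilon$ is best possible. Since allowing Steiner vertices can only help, the conclusion applies to every polynomial lower bound for Steiner shortcuts as well. In the other direction, a DAG whose standard examples have size $n^{o(1)}$ can be preprocessed in polynomial time so that a search from any source takes $O(m+n)$ work and $n^{o(1)}$ rounds.

\paragraph{Key Management for Access Control Hierarchies.}
In the schemes of~\cite{ABFF,DFM}, one public value is stored per edge, and a user derives a key by following a path. Every ordinary TC-spanner of the hierarchy contains its Hasse diagram. If the hierarchy has no large standard example, Theorem~\ref{thm:main} achieves $n^{o(1)}$ derivation steps with at most $n/2$ further public values. No auxiliary access classes are created, and no embedding has to be supplied.

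\section{Definitions and Observations}\label{sec:prelim}

Logarithms are to base $2$ unless indicated otherwise. Throughout, $n\ge4$ bounds the number of vertices of all graphs under consideration, and
$$r=\lceil3\log n\rceil.$$
We write $x\preceq y$ if $y$ is reachable from $x$, and $x\prec y$ if also $x\ne y$. Let $\up(x)=\{y:x\preceq y\}$. A {\em chain} is a set of pairwise comparable elements, and $\tp(P)$ is the largest element of a chain $P$. Subsets of a poset carry the induced order. The {\em Hasse diagram} of a poset has an edge $(x,y)$ whenever $x\prec y$ and no element lies strictly between them.

\begin{definition}[Dimension~\cite{DM41}]
A poset has {\em dimension} at most $d$ if there are linear orders $\le_1,\dots,\le_d$ on its elements such that $x\preceq y$ holds exactly when $x\le_cy$ for all $c$.
\end{definition}

Equivalently, the poset embeds into $\mathbb Z^d$ with the coordinatewise order. Having dimension at most $d$ and being $S_t$-free are both inherited by subsets.

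\begin{fact}\label{fact:standard}
Let $t\ge3$. If $a_1,\dots,a_t,b_1,\dots,b_t$ satisfy $a_i\preceq b_j\iff i\ne j$, then they are distinct and induce $S_t$.
\end{fact}
\begin{proof}
Let $i\ne j$. If $a_i\preceq a_j$, then $a_i\preceq b_i$. If $b_i\preceq b_j$, then $a_j\preceq b_j$. Both are impossible. Finally, if $b_i\preceq a_j$ for any $i$ and $j$, then $a_k\preceq a_j$ for $k\notin\{i,j\}$, which was just excluded.
\end{proof}

\paragraph{Reduction to thin pairs.}
A pair $u\prec v$ is {\em $K$-thin} if fewer than $K$ elements lie strictly between $u$ and $v$. Such a pair is at distance at most $K$ even without shortcuts. A chain is $K$-thin if its smallest and largest elements form a $K$-thin pair.

\begin{lemma}\label{lem:sample}
Let $G$ be a DAG with $N\le n$ vertices, and let $K\ge1$. In polynomial time one can find a set $U$ of at most $rN/K$ vertices with the following property. Suppose that a set $E_1$ of shortcuts brings all $K$-thin pairs of $G$ within distance $h\ge1$, and that $E_2$ is a $D$-shortcut set for the Hasse diagram of $U$. Then $E_1\cup E_2$ is an $h(D+2)$-shortcut set for $G$.
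\end{lemma}
\begin{proof}
We choose $U$ to contain an element strictly between $u$ and $v$ for every pair $u\prec v$ that is not $K$-thin. If $K>N$, take $U=\emptyset$. Otherwise we must hit fewer than $n^2$ sets, each of size at least $K$. Some vertex lies in at least a $K/N$ fraction of the sets not yet hit. So the greedy algorithm stops after at most $\lceil2(N/K)\ln n\rceil\le rN/K$ steps.

Every pair with no element of $U$ strictly between is now $K$-thin. This includes all edges of the Hasse diagram of $U$. Suppose $u\prec v$ is not $K$-thin. Among the elements of $U$ strictly between $u$ and $v$, take a minimal one $u'$ and a maximal one $v'\succeq u'$. The pairs $(u,u')$ and $(v',v)$ are $K$-thin. There is a path from $u'$ to $v'$ with at most $D$ steps, each of which is an edge of $E_2$ or a $K$-thin pair. Each of these at most $D+2$ steps costs at most $h$ edges.
\end{proof}

\paragraph{Leaving a set in two steps.}
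To {\em equip} a set $C$ of vertices means the following: for each $x\in C$ that is not maximal in $C$, add a shortcut from $x$ to some maximal element of $C$ above $x$. This takes at most $|C|$ shortcuts.

\begin{lemma}\label{lem:exit}
Suppose that $C$ is equipped and that $y\preceq v$ for all $y\in C$. From any $x\in C$, a path with at most two edges leads either to $v$, or to a vertex $x'$ with $x\prec x'\prec v$ and $\up(x')\cap C=\emptyset$.
\end{lemma}
\begin{proof}
Move to a maximal element $z\succeq x$ of $C$. If $z\ne v$, follow the first edge $(z,x')$ of a path from $z$ to $v$ in $G$. Every element of $\up(x')$ is strictly above $z$, and hence is outside $C$.
\end{proof}

We call this move an {\em exit} from $C$. It does the work of a Steiner vertex placed above $C$. For example, take a Steiner $2$-TC-spanner in which every original vertex has in-degree at most $\Delta$. For each of its vertices $p$, equip the set of original vertices that equal $p$ or have an edge to $p$. A walk towards $v$ exits the set of each in-neighbor of $v$ at most once. We obtain an ordinary $2\Delta$-shortcut set that is no larger than the spanner. For $d$-dimensional posets, far fewer exits are needed.

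\paragraph{Sparse shortcut sets for $d$-dimensional posets.}
Fix linear orders $\le_1,\dots,\le_d$ as in the definition of dimension.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(a) Let $L=\lceil\log n\rceil$. Let $x_c$ be the rank of $x$ in $\le_c$, counted from $0$ and written with $L$ bits. For $(j_1,\dots,j_d)\in\{1,\dots,L\}^d$, partition the vertices into {\em boxes} according to the first $j_c$ bits of $x_c$ for all $c$. Equip all boxes of all these partitions. This takes at most $nL^d$ shortcuts.

Given $x\prec v$, let $j_c$ be the first position in which $x_c$ and $v_c$ differ. There $x_c$ has a $0$ and $v_c$ has a $1$. Hence the box of $x$ in the partition for $(j_1,\dots,j_d)$ lies below $v$, and we exit it. Suppose we arrive at $x'\ne v$. Since $x_c<x'_c<v_c$, the number $x'_c$ agrees with $v_c$ on the first $j_c-1$ bits. Since $x'$ is outside the box, for some $c$ they also agree on bit $j_c$. So $\sum_cj_c$ increases with each exit, and we reach $v$ after at most $dL$ exits.

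(b) Let $L=\lceil\log_Bn\rceil$. We define {\em regions} recursively, so that a region of depth $i$ has at most $B^{L-i}$ elements. The only region of depth $0$ is $V$. Let $X$ be a region of depth $i<L$. For each $c$, split $X$ into at most $B$ {\em slabs} of at most $B^{L-i-1}$ elements that are consecutive in $\le_c$, and number the slabs in increasing order. All these slabs are regions of depth $i+1$. By induction, every region is {\em convex}: if it contains $x$ and $v$, it contains every $y$ with $x\preceq y\preceq v$.

The $d$ slab numbers partition $X$ into {\em cells}. Equip all cells of all regions of depth less than $L$. Each vertex lies in at most $d^i$ regions of depth $i$, so the number of shortcuts is at most
$$n(1+d+\dots+d^{L-1})\le2nd^{L-1}\le2n^{1+\log d/\log B}.$$

To walk from $x$ to $v$, maintain a region $X$ containing both the current vertex $x\ne v$ and $v$, starting with $X=V$. As $|X|\ge2$, its depth is less than $L$. If some slab of $X$ contains both $x$ and $v$, replace $X$ by that slab. Otherwise every slab number of $x$ is smaller than the corresponding number of $v$. Then the cell of $x$ lies below $v$, and we exit it. By convexity we remain in $X$. Unless we have reached $v$, no slab number has decreased and at least one has increased. So we make at most $dB$ exits in each of at most $L$ regions.

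(c) Apply Lemma~\ref{lem:sample} with $E_1=\emptyset$ and $h=K$. For the first bound, take $K=2r\lceil\log n\rceil^d$ and apply (a) to $U$. This uses at most $n/2$ shortcuts and gives diameter at most $K(2d\lceil\log n\rceil+2)$.

For the second bound, take $B=\lceil2^{\sqrt{\log n\log d}}\rceil$ and $K=4rB$, and apply (b) to $U$. Since $n^{\log d/\log B}\le B$, this uses at most $2B|U|\le n/2$ shortcuts. The diameter is at most $K(2dB\lceil\log n\rceil+2)$, which is $2^{O(\sqrt{\log n\log d})}$ because $d\le n$.
\end{proof}

\section{Our Upper Bound for $S_t$-Free Posets}\label{sec:upper}

This section proves Theorem~\ref{thm:main}. The slabs above were cut out by $d$ fixed linear orders. An $S_t$-free poset need not have a small family of such orders, so we will instead obtain slabs from the paths that we want to shorten. For an integer $k\ge1$, put
$$\Lambda=32\,t\,r^2\qquad\text{and}\qquad\ell_k=\lceil n^{1/k}\rceil(2r)^k.$$

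\begin{lemma}\label{lem:thin}
Let $G$ be an $S_t$-free DAG with $N\le n$ vertices, and let $K,k\ge1$ be integers. In polynomial time one can find at most $rNK^2\Lambda^k$ shortcuts that bring every $K$-thin pair within distance $2\ell_k$.
\end{lemma}

We first derive the theorem from this lemma, which is proved in Sections~\ref{sec:popular} and~\ref{sec:shrink}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $t\le n$. We construct sets $V=V_0\supseteq V_1\supseteq\cdots$. As they become smaller, we can afford to handle thicker pairs. Define
$$a_1=8\Big\lceil\sqrt{\log n/\log\Lambda}\Big\rceil,\qquad a_{j+1}=\Big\lfloor\frac{5a_j-1}4\Big\rfloor,\qquad k^*=\Big\lceil\sqrt{\log n/\log r}\Big\rceil.$$
Since $a_1\ge8$, we have $a_{j+1}\ge\frac54a_j-1\ge\frac98a_j$ for all $j$. We maintain the bound $|V_j|\le n\Lambda^{-4a_j}$ for $j\ge1$.

At level $0$ we add no shortcuts. Let $h_0=K_0=\Lambda^{4a_1+1}$, and let $V_1$ be the set given by Lemma~\ref{lem:sample} for $G$ and $K_0$. Since $r\le\Lambda$, it has the required size.

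At level $j\ge1$, as long as $V_j\ne\emptyset$, set $K_j=\Lambda^{a_j}$, $k_j=\min\{a_j,k^*\}$ and $h_j=2\ell_{k_j}$. Apply Lemma~\ref{lem:thin} to the Hasse diagram of $V_j$ with parameters $K_j$ and $k_j$. This adds at most
$$r\cdot n\Lambda^{-4a_j}\cdot\Lambda^{2a_j}\cdot\Lambda^{a_j}\le n\Lambda^{1-a_j}$$
shortcuts. Let $V_{j+1}$ be the set given by Lemma~\ref{lem:sample} for the same diagram and $K_j$. Then $|V_{j+1}|\le n\Lambda^{1-5a_j}\le n\Lambda^{-4a_{j+1}}$, as required.

The $a_j$ are distinct integers, all at least $8$. So the total number of shortcuts is at most $2n\Lambda^{-7}\le n/2$.

Let $J$ be the last index with $V_J\ne\emptyset$. Since the $a_j$ grow geometrically, $J=O(\log\log n)$. Applying Lemma~\ref{lem:sample} for $j=J,J-1,\dots,0$ bounds the final diameter by $\prod_{j=0}^J3h_j$. As $\log\Lambda=O(\log n)$, we have $\log(3h_0)=O(\sqrt{\log n\log\Lambda})$. For $j\ge1$,
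$$\log(3h_j)\le\frac{\log n}{a_j}+\frac{\log n}{k^*}+k^*\log(2r)+O(1)=\frac{\log n}{a_j}+O\Big(\sqrt{\log n\log\log n}\Big).$$
Moreover, $\sum_{j\ge1}(\log n)/a_j\le9(\log n)/a_1=O(\sqrt{\log n\log\Lambda})$. Summing over $j$ and substituting $\log\Lambda=\log t+O(\log\log n)$ gives the stated bound.

The procedure in Lemma~\ref{lem:thin} halts in polynomial time on every DAG, whether or not it is $S_t$-free. If $t$ is unknown, we run the construction for each $t\in\{3,\dots,n\}$. Among the outputs of size at most $n/2$, we return one that gives the smallest diameter.
\end{proof}

\subsection{Finding a popular pair}\label{sec:popular}

A {\em family} of chains may contain repetitions, and all counts are with multiplicity.

\begin{lemma}\label{lem:popular}
Let $C$ be an $S_t$-free poset with at most $n$ elements. Let $\Pi$ be a nonempty family of fewer than $n^2$ chains in $C$, each $K$-thin and with exactly $\ell_k$ elements. Then some two elements lie together in at least $|\Pi|/(|C|K\Lambda^k)$ chains of $\Pi$.
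\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Add shortcuts one at a time. Call a $K$-thin pair {\em far} if its current distance exceeds $2\ell_k$, and let $\Phi$ be the sum of the current distances of all far pairs. For each far pair, fix a current shortest path and take its vertices in positions $0,2,\dots,2\ell_k-2$. They form a $K$-thin chain. Let $\Pi$ be the family of these chains, so that $\Phi\le K|\Pi|$.

If $\Pi\ne\emptyset$, add the shortcut $(s,w)$ for a pair $s\prec w$ that lies in the most chains of $\Pi$. On each corresponding shortest path, $s$ and $w$ are at least two steps apart. So the shortcut is a new edge, and it shortens all these paths. By Lemma~\ref{lem:popular}, $\Phi$ decreases by at least
$$\frac{|\Pi|}{NK\Lambda^k}\ge\frac{\Phi}{NK^2\Lambda^k}.$$
Initially $\Phi<n^3$. After $rNK^2\Lambda^k$ iterations we would have $\Phi<n^3e^{-r}<1$, so by then no far pair is left. On any input there are at most $n^2$ iterations, because each adds a new edge.
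\end{proof}

We prove Lemma~\ref{lem:popular} by repeatedly shrinking the poset while keeping track of the following quantity.

\begin{definition}[Load]
The {\em load} of a family $\Pi$ of $\ell$-element chains in a poset $C$ is $\ell|\Pi|/|C|$, the average number of chains through an element.
\end{definition}

\begin{lemma}\label{lem:shrink}
Let $B\ge2$ be an integer and let $\lambda\ge2B$ be even. Let $\Pi$ be a nonempty family of fewer than $n^2$ chains in an $S_t$-free poset $C$, each $K$-thin and with exactly $r\lambda$ elements. Let $\rho$ be its load. Then one of the following holds.
\begin{enumerate}
\item[(1)] Some two elements lie together in at least $\rho/(4rK)$ chains of $\Pi$.
\item[(2)] There are a set $C'\subseteq C$ with $|C'|\le|C|/B$ and a nonempty family $\Pi'$ of $(\lambda/2)$-element chains in $C'$ whose load in $C'$ is at least $\rho/\Lambda$. The members of $\Pi'$ are subsets of distinct members of $\Pi$.
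\end{enumerate}
\end{lemma}

What matters in (2) is that the loss in load does not depend on $B$.

\begin{proof}[Proof of Lemma~\ref{lem:popular}]
Let $B=\lceil n^{1/k}\rceil$. Apply Lemma~\ref{lem:shrink}, and whenever (2) holds, replace $(C,\Pi)$ by $(C',\Pi')$. The new poset is $S_t$-free and the new chains are $K$-thin. After $j$ replacements, the poset has at most $n/B^j$ elements and the chains have $B(2r)^{k-j}$ elements. If $j<k$, the lemma applies again, with $\lambda=2B(2r)^{k-j-1}$.

There cannot be $k$ replacements, since a poset with at most one element has no chain with $B\ge2$ elements. So (1) holds after some $j\le k-1$ replacements. In terms of the original $C$ and $\Pi$, the load at that point is at least $|\Pi|/(|C|\Lambda^{j})$. The current chains are subsets of distinct original chains, and $4r\le\Lambda$. The claimed bound follows.
\end{proof}

\subsection{Shrinking the poset}\label{sec:shrink}

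The hypothesis on standard examples enters only through the next claim. Fix a real number $\theta>0$. In a list $y_1,\dots,y_p$ of elements of $C$, call entry $i$ {\em exposed} if there is $w\in C$ such that $w\not\preceq y_i$, and $w\not\preceq y_j$ holds for fewer than $\theta$ indices $j$ in total.

\begin{claim}\label{claim:exposed}
In an $S_t$-free poset, every list has fewer than $2t\theta$ exposed entries.
\end{claim}
\begin{proof}
Suppose that there are at least $2t\theta$ of them, and choose a witness $w_i$ for each exposed $i$. Form a graph on the exposed entries, joining distinct $i$ and $j$ if $w_i\not\preceq y_j$ or $w_j\not\preceq y_i$. Each witness accounts for fewer than $\theta-1$ edges, so the average degree is less than $2\theta-2$. By Tur\'an's theorem, the graph has an independent set of size at least $2t\theta/(2\theta-1)>t$. On this set, $w_i\preceq y_j$ holds exactly when $i\ne j$. By Fact~\ref{fact:standard}, the poset contains $S_t$.
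\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Divide each chain, from bottom to top, into {\em blocks} $1,\dots,r$ of $\lambda$ elements each. Recall that $\rho=r\lambda|\Pi|/|C|$, and set
$$\theta=\frac{\rho}{8tr^2}.$$
The argument has three steps.
\begin{enumerate}
\item We discard chains whose tops are often exposed among the tops of the chains they meet.
\item We either obtain (1), or find a small slab that contains blocks $2,\dots,r$ of a surviving chain.
\item We show that this one chain forces a family of large load inside the slab.
\end{enumerate}

\noindent{\bf Step 1.}
We define families $\Pi=\Pi_r\supseteq\Pi_{r-1}\supseteq\dots\supseteq\Pi_1$. Suppose $\Pi_{i+1}$ has been defined. For $y\in C$, let $\Pi_{i+1}(y)$ consist of the chains of $\Pi_{i+1}$ that contain $y$ in block $i+1$. For $Q\in\Pi_{i+1}(y)$, say that $y$ is {\em weak} for $Q$ if the entry of $Q$ is exposed in the list of tops of the chains of $\Pi_{i+1}(y)$. Let $\Pi_i$ consist of the chains $Q\in\Pi_{i+1}$ for which at most $\lambda/2$ elements of block $i+1$ are weak.

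By Claim~\ref{claim:exposed}, in this round each $y$ is weak for fewer than $2t\theta$ chains. Hence
$$|\Pi_{i+1}|-|\Pi_i|\le\frac{2t\theta|C|}{\lambda/2}=\frac{|\Pi|}{2r}.$$
It follows that $|\Pi_1|\ge|\Pi|/2$.

\medskip
\noindent{\bf Step 2.}
Call a pair $s\prec w$ {\em narrow} if $|\up(s)\setminus\up(w)|\le|C|/B$, where up-sets are taken in $C$. Let $z_1\prec\dots\prec z_\lambda$ be the first block of a chain in $\Pi_1$. The $\lambda-1$ sets $\up(z_j)\setminus\up(z_{j+1})$ are disjoint, so at most $B-1$ of them have more than $|C|/B$ elements. Thus at least $\lambda-B\ge\lambda/2$ of the consecutive pairs $(z_j,z_{j+1})$ are narrow.

Over all of $\Pi_1$, this gives at least $|\Pi|\lambda/4=\rho|C|/(4r)$ narrow pairs, counted with multiplicity. So some element $s$ is the lower end of such a pair in at least $\rho/(4r)$ chains of $\Pi_1$. Fix one of these chains, $P$, and consider the upper ends $w$ of all these pairs.

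Suppose every such $w$ satisfies $w\preceq\tp(P)$. Since $P$ is $K$-thin, at most $K$ elements satisfy $s\prec w\preceq\tp(P)$. One of them therefore occurs with $s$ in at least $\rho/(4rK)$ chains, and (1) holds.

Otherwise, fix a narrow pair $(s,w)$ with $w\not\preceq\tp(P)$. Our slab is $Z=\up(s)\setminus\up(w)$. It has at most $|C|/B$ elements.

\medskip
\noindent{\bf Step 3.}
For $i=1,\dots,r$, let
$$\mathcal A_i=\{Q\in\Pi_i:\ w\not\preceq\tp(Q),\text{ and block $i$ of $Q$ meets }\up(s)\}.$$
Then $P\in\mathcal A_1\subseteq\mathcal A_2\subseteq\dots\subseteq\mathcal A_r$, and $|\mathcal A_r|<n^2\le2^{r-1}$. So there is an index $i<r$ with
\begin{equation}\label{eq:stable}
|\mathcal A_{i+1}|\le2|\mathcal A_i|.
\end{equation}
Every $Q\in\mathcal A_i$ belongs to $\Pi_i$, so we can choose $\lambda/2$ elements of its block $i+1$ that are not weak for $Q$. Let $\Pi'$ be the family of the resulting $|\mathcal A_i|$ chains, and let $C'$ be their union.

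Consider $y\in C'$, chosen from $Q\in\mathcal A_i$. It lies above block $i$ of $Q$, so $s\preceq y$. Also $y\preceq\tp(Q)$ and $w\not\preceq\tp(Q)$, so $w\not\preceq y$. Therefore $C'\subseteq Z$, and $|C'|\le|C|/B$.

Since $y$ is not weak for $Q$, the element $w$ cannot witness that the entry of $Q$ is exposed. So at least $\theta$ chains $Q'\in\Pi_{i+1}(y)$ satisfy $w\not\preceq\tp(Q')$. Each of them contains $y\in\up(s)$ in block $i+1$, and so belongs to $\mathcal A_{i+1}$. A chain $Q'$ is counted in this way for at most $\lambda$ elements $y$. With (\ref{eq:stable}), we get
$$\theta|C'|\le\lambda|\mathcal A_{i+1}|\le2\lambda|\mathcal A_i|.$$
The load of $\Pi'$ in $C'$ is thus
$$\frac{(\lambda/2)|\mathcal A_i|}{|C'|}\ge\frac\theta4=\frac\rho\Lambda,$$
and (2) holds. This proves Lemma~\ref{lem:shrink}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Our Lower Bound for $d$-Dimensional Posets}\label{sec:lower}

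We use a product of $k$ factors, each with $q$ directions. The numbers of directions multiply, giving $q^k$ unique paths from each start, while the dimensions only add.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor\sqrt d\rfloor$ and $k=\lfloor\log n/(8\log h)\rfloor$. The assumptions give $k\ge1$ and
$$\frac{\log n}{16\log h}\le k\le\frac{\sqrt d}8.$$
The vertices of a DAG $G_0$ are the integer tuples $(i;x_1,w_1,\dots,x_k,w_k)$ with
$$0\le i\le kh,\qquad0\le x_c<2qh,\qquad0\le w_c<2q^2h.$$
We call $i$ the {\em layer}. Factor $c$ is {\em active} in layer $i$ if $c=1+(i\bmod k)$. There are two kinds of edges, each present whenever both its ends are vertices. A {\em step} of value $b\in\{0,\dots,q-1\}$ adds $(b,b^2)$ to the active pair $(x_c,w_c)$ and adds $1$ to the layer. A {\em lift} adds $1$ to a single $w_c$. The numbers of vertices and of edges are both at most
$$M=(q+k)(kh+1)(4q^3h^2)^k.$$
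For large $n$ we have $(q+k)(kh+1)\le h^3$ and $4q^3h^2\le h^4$. Hence $M\le h^{7k}\le n$.

\begin{claim}\label{claim:dimension}
$G_0$ has dimension at most $1+k(q+1)\le d$.
\end{claim}
\begin{proof}
Let $\nu_c(i)$ be the number of layers below $i$ in which $c$ is active. Consider the following $1+k(q+1)$ functions of a vertex, where $1\le c\le k$ and $0\le a\le q-2$:
$$i,\qquad x_c,\qquad(q-1)\nu_c(i)-x_c,\qquad w_c-(2a+1)x_c+a(a+1)\nu_c(i).$$
We show that $u\preceq v$ exactly when none of them is smaller at $v$ than at $u$.

No edge decreases any of the functions. For the last kind, a step of value $b$ in factor $c$ changes the function by $(b-a)(b-a-1)\ge0$.

Conversely, suppose none of them is smaller at $v$ than at $u$. For a factor $c$, let $\nu,X,W$ be the increments of $\nu_c(i),x_c,w_c$ from $u$ to $v$. Then $\nu\ge0$ and $0\le X\le(q-1)\nu$. So there is $a\in\{0,\dots,q-2\}$ with $a\nu\le X\le(a+1)\nu$, and $X$ is a sum of $\nu$ numbers from $\{a,a+1\}$. Their squares sum to $(2a+1)X-a(a+1)\nu$, which is at most $W$. Use these numbers as the step values in factor $c$, and make up the rest of $W$ by lifts. Doing this for every $c$ gives a route from $u$ to $v$. All coordinates are nondecreasing along it, so it stays within the vertex set.
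\end{proof}

A {\em critical path} is specified by a start in layer $0$ with $x_c<qh$ and $w_c<q^2h$ for all $c$, and by a {\em direction} $(b_1,\dots,b_k)\in\{0,\dots,q-1\}^k$. It makes $kh$ steps, using value $b_c$ whenever $c$ is active. These paths stay within the vertex set. For large $n$ we have $q/4\ge d^{1/3}$, so their number is
\begin{equation}\label{eq:critical}
(q^3h^2)^kq^k=\frac{M\,(q/4)^k}{(q+k)(kh+1)}\ge\frac{M\,d^{k/3}}{h^3}.
\end{equation}

\begin{claim}\label{claim:critical}
A set of shortcuts that reduces the diameter of $G_0$ below $h$ has at least as many members as there are critical paths.
\end{claim}
\begin{proof}
Consider any path in $G_0$ with the same endpoints as a critical path. In factor $c$ it makes $h$ steps. Their values $\beta_1,\dots,\beta_h$ satisfy $\sum_j\beta_j=hb_c$ and $\sum_j\beta_j^2\le hb_c^2$. Then $\sum_j(\beta_j-b_c)^2\le0$, so all $\beta_j$ equal $b_c$ and there are no lifts. Thus a critical path is the only path between its endpoints. After shortcuts are added, every route between these endpoints still uses only vertices of the critical path.

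A route with fewer than $h$ edges must contain a shortcut that spans more than $k$ layers. Every factor is active in one of these layers. So the ends of this shortcut determine each $b_c$, as the increment of $x_c$ divided by the increment of $\nu_c(i)$. They then determine the start as well. Hence different critical paths require different shortcuts.
\end{proof}

Let $G$ consist of $\lfloor n/M\rfloor\ge n/(2M)$ disjoint copies of $G_0$, padded with isolated vertices to have $n$ vertices. It has at most $n$ edges. Its dimension is at most $d$: concatenate the linear orders of the components, listing the components in opposite orders in $\le_1$ and $\le_2$. No shortcut joins two copies. By Claim~\ref{claim:critical} and (\ref{eq:critical}), diameter less than $h$ requires at least
$$\frac{n\,d^{k/3}}{2h^3}\ge\frac{n^{1+\log d/(48\log h)}}{2h^3}$$
shortcuts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
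Write $Y=n^{\log d/(48\log h)}$. If $\log h\le\sqrt{\log n\log d}/14$, then $h\le n^{1/8}$ and $Y\ge h^{196/48}\ge h^4$.

(i) The upper bounds are Theorems~\ref{thm:dim}(c) and~\ref{thm:main}. For the lower bound, replace $d$ by $\min\{d,\lfloor n^{1/200}\rfloor\}$, which changes $\log d$ by at most a constant factor. Then $h=\lfloor2^{\sqrt{\log n\log d}/14}\rfloor$ is at least $d$. By Theorem~\ref{thm:lower}, diameter less than $h$ can require $nY/(2h^3)\ge nh/2>n$ shortcuts. For $S_t$-free DAGs, use this with $d=t-1$.

(ii) Theorem~\ref{thm:lower} gives the lower bound $nY/(2h^3)\ge nY^{1/4}/2$. For the upper bound, apply Theorem~\ref{thm:dim}(b) with $B=\lceil\sqrt h\rceil$. It uses at most $2n^{1+2\log d/\log h}$ shortcuts. The diameter is at most $4d\sqrt h\log n\le4d^{3/2}\sqrt h$, which is less than $h$ for large $n$.
\end{proof}

\end{document}
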